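\documentclass[11pt, reqno]{amsart}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage{amsmath, amssymb}
\usepackage[round]{natbib}
\usepackage[breaklinks]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assump}[thm]{Assumption}

\newcommand{\bone}{\mathbf 1}
\newcommand{\ee}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\rr}{\mathbb R}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cX}{\mathcal X}
\newcommand{\tod}{\stackrel{\mathcal D}{\longrightarrow}}
\numberwithin{equation}{section}

\begin{document}

\title[Kernel estimation of Chatterjee's coefficient: a short proof]
{A short proof of the limit theorems for the kernel estimator of
Chatterjee's dependence coefficient}
\author{Claude}
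\date{Autonomous unpublished manuscript}

\begin{abstract}
\citet{AD} showed that the kernel estimator of Chatterjee's dependence
coefficient is asymptotically normal at the rate $\sqrt{n/h_1}$ under
independence, where $h_1$ is a bandwidth. They also determined its mean,
variance and limit distribution under Gaussian copulas with correlation
$\rho_n$ of order $(h_1/n)^{1/4}$. Their proofs rest on moment calculations
for double-indexed permutation statistics and on Hermite expansions.

We give a short proof of all these results. The estimator is a squared
$L^2$-norm, and we replace the ranks by uniform variables inside this norm.
What remains is a linear and a quadratic form in conditionally independent
variables, for which second moments suffice. Under the alternatives we obtain
one expansion that is valid for every sequence $\rho_n\to0$ and requires no
assumptions beyond those made under independence.
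\end{abstract}

\maketitle

\textit{Keywords and Phrases: Chatterjee's coefficient; Independence testing;
Rank statistics; Local power.}

\section{Introduction}\label{sec1}

How strongly a random variable $Y$ depends on a random variable $X$ can be
measured on a scale on which $0$ means independence and $1$ means that $Y$ is
a function of $X$. For continuous marginals and copula $C$, \citet{DSS}
proposed the coefficient
\[
  r=6\int_0^1\!\!\int_0^1\bigl(\partial_1C(u,v)\bigr)^2\,du\,dv-2,
\]
which has both properties, and estimated it by kernel smoothing.
\citet{Chatterjee} extended the coefficient to general distributions and
estimated it by a rank correlation.

The two estimators lead to rather different tests of independence. The test
based on Chatterjee's rank correlation has no power against the usual
$n^{-1/2}$-alternatives \citep{SDH}, and its detection boundary for a Gaussian
correlation is $n^{-1/4}$ \citep{ADN}. \citet{LH} improved this rate by using
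several nearest neighbours. For the kernel estimator, \citet{SDH} noticed that
the $\sqrt n$-limit degenerates under independence. The correct rate
$\sqrt{n/h_1}$ was found by \citet{AD}, who also identified $(h_1/n)^{1/4}$ as
the Gaussian detection boundary. Their null limit theorem is derived from
fourth-moment bounds for double-indexed permutation statistics and the
combinatorial central limit theorem of \citet{Hoeffding}. Under the
alternatives they expand the likelihood of the ranks in Hermite polynomials and
estimate derivatives of the variance, up to the fifth, with respect to the
correlation. We know of no other proof of their results.

In this paper we show that these calculations can be avoided. Our first
contribution is a short proof of the null limit theorem. The nonlinear part of
the statistic is the squared norm of a random function of size
$(nh_1)^{-1/2}$. Replacing the ranks of the $Y$-sample by uniform variables
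moves this function by only $n^{-1/2}$, and hence moves its squared norm by
only $n^{-1}h_1^{-1/2}$. This is negligible against $(h_1/n)^{1/2}$ precisely
under the bandwidth condition $nh_1^2\to\infty$ of the theorem.

Our second contribution is to carry the same argument over to Gaussian copulas
by conditioning on the $X$-sample. It gives a single expansion in $L^2$, from
which the mean, the variance, the limit distribution and the consistency above
the detection boundary are read off. Three conditions of \citet{AD} turn out
to be unnecessary: bounded variation of the kernel, the stronger bandwidth
condition $nh_1^{2+\eta}\to\infty$, and the restriction $\rho_n=o(h_1^{1/2})$
in the consistency result.

Several ingredients have a history. The replacement of ranks by independent
uniform variables is due to \citet{Hajek}. It was applied to the statistic
underlying Chatterjee's rank correlation by \citet{Angus} and, under shrinking
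alternatives, by \citet{ADN}. Counting the observations between an empirical
and a true quantile, as we do in Lemma~\ref{lem:replace}, goes back to
\citet{Bahadur}. From \citet{AD} we take the insight that the limit comes from
a linear boundary term, the computation of its variance, the conditioning on
the $X$-sample, and the treatment of a weighted sum of normal order statistics
by reflection and the Poincar\'e inequality. All of this is proved afresh
below, and no result of that paper is used.

\section{The kernel estimator and its limit under independence}\label{sec2}

Consider an i.i.d.\ sample $(X_1,Y_1),\ldots,(X_n,Y_n)$ whose marginal
distribution functions $F_1,F_2$ are continuous, and write
$\hat F_{n1},\hat F_{n2}$ for their empirical versions. Given a kernel $K$ with
primitive $\bar K(x)=\int_{-\infty}^xK(t)\,dt$ and bandwidths $h_1,h_2$, put
\[
  \hat\tau_n(u,v)=\frac1{nh_1}\sum_{j=1}^n
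  K\Bigl(\frac{u-\hat F_{n1}(X_j)}{h_1}\Bigr)
  \bar K\Bigl(\frac{v-\hat F_{n2}(Y_j)}{h_2}\Bigr).
\]
The estimator of \citet{DSS} is
\[
  \hat r_n=6\hat\tau_n^2-2,\qquad
  \hat\tau_n^2=\int_0^1\!\!\int_0^1\hat\tau_n(u,v)^2\,du\,dv .
\]
We work under the two basic assumptions of \citet{AD}.

\begin{assump}\label{asmp:kernel}
$K$ is a bounded, even probability density that vanishes outside $[-1,1]$.
\end{assump}

\begin{assump}\label{asmp:band}
As $n\to\infty$, we have $h_1\to0$, $h_2\to0$ and $nh_1^2\to\infty$.
\end{assump}

To define the centring and the asymptotic variance, let
\begin{gather*}
  A_{ij}=\frac1{h_1^2}\int_0^1K\Bigl(\frac{u-i/n}{h_1}\Bigr)
         K\Bigl(\frac{u-j/n}{h_1}\Bigr)du,\\
  B_{ij}=\int_0^1\bar K\Bigl(\frac{v-i/n}{h_2}\Bigr)
         \bar K\Bigl(\frac{v-j/n}{h_2}\Bigr)dv,\qquad
  \Psi(t)=\int_{-t}^1K(v)\bar K(v+t)\,dv .
\end{gather*}
The following result is Theorem~2.3 of \citet{AD}.

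\begin{thm}\label{thm:null}
Under Assumptions~\ref{asmp:kernel} and~\ref{asmp:band}, if $X$ and $Y$ are
independent, then
\[
  \sqrt{\frac n{h_1}}\,(\hat r_n-b_n)\tod\mathcal N(0,144\sigma_0^2),
\]
where $\sigma_0^2=\frac2{45}\int_0^2(1-\Psi(t))^2\,dt$ and
\begin{equation}\label{eq:bn}
  b_n=\frac6{n^3(n-1)}\Bigl(\sum_{i\ne j}A_{ij}\Bigr)
      \Bigl(\sum_{i\ne j}B_{ij}\Bigr)
      +\frac6{n^3}\Bigl(\sum_iA_{ii}\Bigr)\Bigl(\sum_iB_{ii}\Bigr)-2 .
\end{equation}
\end{thm}

The function $\Psi$ is continuous and $\Psi(0)\le1/2$, so $\sigma_0>0$. Let
$\Phi$ and $\varphi$ be the standard normal distribution function and density,
and let $u_{1-\alpha}=\Phi^{-1}(1-\alpha)$. Rejecting independence when
\begin{equation}\label{test}
  \sqrt{n/h_1}\,(\hat r_n-b_n)>12\sigma_0u_{1-\alpha}
\end{equation}
gives a test of asymptotic level $\alpha$.

\section{Local power analysis}\label{sec3}

Now let the sample have continuous marginals, which may depend on $n$, and the
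Gaussian copula with correlation $\rho_n$. We write $\ee_{\rho_n}$ and
$\var_{\rho_n}$ for the corresponding mean and variance, so that the index $0$
refers to independence. The size of the fluctuations is
\[
  s_n=(h_1/n)^{1/2}.
\]
All results of this section follow from one expansion.

\begin{thm}\label{thm:expansion}
Under Assumptions~\ref{asmp:kernel} and~\ref{asmp:band}, for every sequence
$\rho_n\to0$,
\begin{equation}\label{eq:expansion}
  \hat\tau_n^2=\ee_0[\hat\tau_n^2]+\frac{\rho_n^2}{2\pi\sqrt3}+L_n+\mathcal E_n,
  \qquad
  \bigl(\ee_{\rho_n}[\mathcal E_n^2]\bigr)^{1/2}=o(s_n+\rho_n^2).
\end{equation}
Here $L_n$ is a centred random variable whose law does not depend on $\rho_n$,
and
\begin{equation}\label{eq:Ln-limit}
  \var(L_n)/s_n^2\to4\sigma_0^2,\qquad L_n/s_n\tod\mathcal N(0,4\sigma_0^2).
\end{equation}
\end{thm}

If $\rho_n^2=O(s_n)$, the remainder $\mathcal E_n$ is $o(s_n)$ in $L^2$. We may
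then take means, variances and weak limits in \eqref{eq:expansion}, for the
given sequence as well as for $\rho_n=0$. This proves the next statement, which
contains Theorems~3.1--3.3 of \citet{AD}.

\begin{thm}\label{thm:local}
Under Assumptions~\ref{asmp:kernel} and~\ref{asmp:band}, if
$\rho_n=O\{(h_1/n)^{1/4}\}$, then
\begin{gather*}
  \ee_{\rho_n}[\hat\tau_n^2]
   =\ee_0[\hat\tau_n^2]+\frac{\rho_n^2}{2\pi\sqrt3}+o(s_n),\qquad
  \var_{\rho_n}(\hat\tau_n^2)=\var_0(\hat\tau_n^2)+o(s_n^2),\\
  s_n^{-1}\bigl(\hat\tau_n^2-\ee_{\rho_n}[\hat\tau_n^2]\bigr)
   \tod\mathcal N(0,4\sigma_0^2).
\end{gather*}
\end{thm}

We shall see in Subsection~\ref{sec:null-proof} that $b_n=\ee_0[\hat r_n]$.
Multiplying \eqref{eq:expansion} by $6$ therefore gives the limiting power.

\begin{cor}\label{cor:power}
Under Assumptions~\ref{asmp:kernel} and~\ref{asmp:band}, if
$(n/h_1)^{1/4}|\rho_n|\to c\in[0,\infty)$, then
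\[
  \frac{\hat r_n-b_n}{12\sigma_0s_n}\tod
  \mathcal N\Bigl(\frac{c^2}{4\pi\sqrt3\,\sigma_0},1\Bigr),
\]
and the test \eqref{test} rejects with probability tending to
$1-\Phi\bigl(u_{1-\alpha}-c^2/(4\pi\sqrt3\,\sigma_0)\bigr)$.
\end{cor}

Above the detection boundary we have $s_n=o(\rho_n^2)$, and
\eqref{eq:expansion} says that $(\hat r_n-b_n)/\rho_n^2$ converges to
$\sqrt3/\pi$ in $L^2$. This proves the following.

\begin{prop}\label{prop:consistent}
Under Assumptions~\ref{asmp:kernel} and~\ref{asmp:band}, if $\rho_n\to0$ and
$(n/h_1)^{1/4}|\rho_n|\to\infty$, then
\[
  \ee_{\rho_n}[\hat r_n]-b_n=\frac{\sqrt3}{\pi}\rho_n^2\{1+o(1)\},
\]
and the test \eqref{test} rejects with probability tending to one.
\end{prop}

\begin{remark}
Corollary~\ref{cor:power} and Proposition~\ref{prop:consistent} contain
Corollary~3.4 and Proposition~3.5 of \citet{AD}. They also cover
$h_1=\omega_nn^{-1/2}$ with $\omega_n\to\infty$ arbitrarily slowly, in which
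case the detection boundary is $\omega_n^{1/4}n^{-3/8}$.
\end{remark}

\section{Outline of the proofs}\label{sec4}

Theorem~\ref{thm:null} is proved in Appendix~\ref{appA}, which can be read on
its own, and Theorem~\ref{thm:expansion} is proved in Appendix~\ref{appB}.

\subsection{The limit under independence}
We write the function $\hat\tau_n(u,v)$ as a deterministic function plus a
small random function $\hat Z$ and expand the square. The cross term is a
linear rank statistic whose weights are constant away from the boundary. Since
the ranks form a permutation, only $O(nh_1)$ boundary terms contribute to its
fluctuations, and these produce the normal limit. To see that $\|\hat Z\|^2$
is almost constant, we compare $\hat Z$ with the function $Z$ in which uniform
variables take the place of the ranks. Exchangeability gives
$\ee\|\hat Z-Z\|^2=O(1/n)$, and $\|Z\|^2$ is a sum of uncorrelated terms.

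\subsection{Gaussian alternatives}
Given the $X$-sample, the summands of $Z$ are still independent. Their
conditional means are $\rho_n$ times an explicit function, up to order
$\rho_n^2$, and they produce the shift $\rho_n^2/(2\pi\sqrt3)$. Exchangeability
is lost, so we bound $\hat Z-Z$ by counting. Only the $Y$-values in a strip of
width about $n^{-1/2}$ are affected by the replacement, and a kernel window
contains about $h_1\sqrt n$ of them, each with weight $O(1/(nh_1))$. In the
linear term, the first-order shifts at the two boundaries cancel by symmetry.

\begin{thebibliography}{99}

\bibitem[Angus(1995)]{Angus}
Angus, J.~E. (1995). A coupling proof of the asymptotic normality of the
permutation oscillation. \emph{Probab. Engrg. Inform. Sci.} 9, 615--621.

\bibitem[Auddy et~al.(2024)]{ADN}
Auddy, A., Deb, N. and Nandy, S. (2024). Exact detection thresholds and minimax
optimality of Chatterjee's correlation coefficient. \emph{Bernoulli} 30,
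1640--1668.

\bibitem[Azadkia and Dette(2026)]{AD}
Azadkia, M. and Dette, H. (2026). Kernel estimation of Chatterjee's dependence
coefficient. arXiv:2602.14206.

\bibitem[Bahadur(1966)]{Bahadur}
Bahadur, R.~R. (1966). A note on quantiles in large samples.
\emph{Ann. Math. Statist.} 37, 577--580.

\bibitem[Boucheron et~al.(2013)]{BLM}
Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration
Inequalities}. Oxford University Press.

\bibitem[Chatterjee(2021)]{Chatterjee}
Chatterjee, S. (2021). A new coefficient of correlation.
\emph{J. Amer. Statist. Assoc.} 116, 2009--2022.

\bibitem[Dette et~al.(2013)]{DSS}
Dette, H., Siburg, K.~F. and Stoimenov, P.~A. (2013). A copula-based
non-parametric measure of regression dependence. \emph{Scand. J. Stat.} 40,
21--41.

\bibitem[H\'ajek(1961)]{Hajek}
H\'ajek, J. (1961). Some extensions of the Wald--Wolfowitz--Noether theorem.
\emph{Ann. Math. Statist.} 32, 506--523.

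\bibitem[Hoeffding(1951)]{Hoeffding}
Hoeffding, W. (1951). A combinatorial central limit theorem.
\emph{Ann. Math. Statist.} 22, 558--566.

\bibitem[Lin and Han(2023)]{LH}
Lin, Z. and Han, F. (2023). On boosting the power of Chatterjee's rank
correlation. \emph{Biometrika} 110, 283--299.

\bibitem[Massart(1990)]{Massart}
Massart, P. (1990). The tight constant in the Dvoretzky--Kiefer--Wolfowitz
inequality. \emph{Ann. Probab.} 18, 1269--1283.

\bibitem[Shi et~al.(2022)]{SDH}
Shi, H., Drton, M. and Han, F. (2022). On the power of Chatterjee's rank
correlation. \emph{Biometrika} 109, 317--333.

\end{thebibliography}

\appendix

\section{Proof of the result in Section~\ref{sec2}}\label{appA}

We write $h=h_1$ and take $n$ so large that $n^{-1/2}\le h\le1/8$ and
$h_2\le1$. The relation $a\lesssim b$ means that $a$ is at most $b$ times a
constant depending only on $K$. The symbols $\|\cdot\|$ and
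$\langle\cdot,\cdot\rangle$ refer to $L^2([0,1])$ or $L^2([0,1]^2)$, and
$(k\otimes g)(u,v)=k(u)g(v)$. For a real random variable $\xi$ we put
$\|\xi\|_p=(\ee|\xi|^p)^{1/p}$. Assumption~\ref{asmp:band} gives
\begin{equation}\label{eq:rates}
  hn^{-1/2}+n^{-1}h^{-1/2}=s_n\bigl\{h^{1/2}+(nh^2)^{-1/2}\bigr\}=o(s_n).
\end{equation}

\subsection{Kernel weights}

Define
\[
  k_i(u)=\frac1hK\Bigl(\frac{u-i/n}h\Bigr),\qquad
  w=\frac1n\sum_{i=1}^nk_i,\qquad
  \ell_i=\langle w,k_i\rangle=\frac1n\sum_{j=1}^nA_{ij},
\]
where we used $A_{ij}=\langle k_i,k_j\rangle$. At any point, at most $2nh+1$ of
the $k_i$ are non-zero. Hence
\begin{equation}\label{eq:basic}
  \int_0^1k_i\le1,\qquad 0\le k_i\lesssim\frac1h,\qquad
  0\le A_{ij}\lesssim\frac1h,\qquad w\lesssim1,\qquad \ell_i\lesssim1 .
\end{equation}

\begin{lmm}\label{lem:weights}
There are numbers $\lambda_n\to1$ such that $\gamma_i=\ell_i-\lambda_n$
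satisfies
\[
  |\gamma_i|\lesssim1,\qquad
  \sum_i|\gamma_i|\lesssim nh,\qquad
  |\gamma_i-\gamma_{n+1-i}|\lesssim\frac1{nh},\qquad
  \frac1{nh}\sum_i\gamma_i^2\to45\sigma_0^2 .
\]
\end{lmm}

\begin{proof}
The reflection $u\mapsto1+1/n-u$ exchanges $k_i$ with $k_{n+1-i}$ and preserves
$w$. Thus $\ell_{n+1-i}=\int_{1/n}^{1+1/n}wk_i$, and \eqref{eq:basic} gives the
third claim.

Put $H=nh$. For $i\le n-2H$, the substitution $u=hx$ yields
\[
  \ell_i=\frac1H\sum_{j\ge1}\Gamma\Bigl(\frac iH,\frac jH\Bigr),\qquad
  \Gamma(t,s)=\int_0^\infty K(x-t)K(x-s)\,dx .
\]
If also $i>2H$, this equals $\lambda_n:=H^{-1}\sum_{j\in\mathbb Z}(K*K)(j/H)$.
So at most $4H+1$ of the $\gamma_i$ are non-zero, and the first two claims
follow.

The function $\Gamma(t,\cdot)$ vanishes outside $[t-2,t+2]$. It is uniformly
continuous, uniformly in $t$, because $K$ is bounded and translation is
continuous in $L^1$. By Riemann approximation, uniformly in $i\le n-2H$,
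\[
  \ell_i=\int_0^\infty\Gamma(i/H,s)\,ds+o(1)=\Psi(i/H)+o(1).
\]
Since $\Psi=1$ on $[2,\infty)$, we get $\lambda_n\to1$ and
$H^{-1}\sum_{i\le2H}\gamma_i^2\to\int_0^2(1-\Psi)^2$. By the third claim, the
indices $i>n-2H$ contribute the same limit.
\end{proof}

\subsection{Rank representation}

This subsection does not use independence. For $t,v\in[0,1]$ let
\begin{equation}\label{eq:g}
  g_t(v)=\bar K\Bigl(\frac{v-t}{h_2}\Bigr)=\int K(z)\bone\{t\le v-h_2z\}\,dz,
\end{equation}
and put $G=\int_0^1g_t\,dt$ and $J_n(t)=\langle G,g_t-G\rangle$. By
\eqref{eq:g}, $g_t(v)$ lies in $[0,1]$, is non-increasing in $t$, and satisfies
\begin{equation}\label{eq:lip}
  \|g_s-g_t\|^2\le\int_0^1|g_s(v)-g_t(v)|\,dv\le|s-t| .
\end{equation}
Hence $J_n$ is $1$-Lipschitz, $|J_n|\le1$ and $\int_0^1J_n=0$.

Let $X_{1:n}<\dots<X_{n:n}$ be the ordered $X$-sample, let $Y_{[i]}$ be the
observation paired with $X_{i:n}$, and let $R_i$ be its rank in the $Y$-sample.
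The variables $U_i=F_2(Y_{[i]})$ are a rearrangement of an i.i.d.\ uniform
sample, whose empirical distribution function takes the value $R_i/n$ at $U_i$.
Let $D$ be the supremum distance between this function and the identity on
$[0,1]$. The Dvoretzky--Kiefer--Wolfowitz inequality
$\pp(D>x)\le2e^{-2nx^2}$ \citep{Massart} shows that
\begin{equation}\label{eq:D}
  |R_i/n-U_i|\le D,\qquad \|D\|_{16}\lesssim n^{-1/2}.
\end{equation}

The two random functions to be compared are
\[
  \hat Z=\frac1n\sum_ik_i\otimes(g_{R_i/n}-G),\qquad
  Z=\frac1n\sum_ik_i\otimes(g_{U_i}-G).
\]
Since $\hat\tau_n(u,v)=w(u)G(v)+\hat Z(u,v)$, we have
\[
  \hat\tau_n^2=\|w\|^2\|G\|^2+\frac2n\sum_i(\lambda_n+\gamma_i)J_n(R_i/n)
  +\|\hat Z\|^2 .
\]
The sum $\sum_iJ_n(R_i/n)$ is not random, because the ranks are a permutation.
In the terms carrying $\gamma_i$ we replace $R_i/n$ by $U_i$. By
Lemma~\ref{lem:weights} and \eqref{eq:D} this gives
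\begin{equation}\label{eq:decomp}
  \hat\tau_n^2=d_n+T_n+\|\hat Z\|^2+O(hD),\qquad
  T_n=\frac2n\sum_i\gamma_iJ_n(U_i),
\end{equation}
where the constant $d_n$ does not depend on the distribution of the sample.

\subsection{Linear and quadratic forms in independent variables}

\begin{lmm}\label{lem:linear}
If $V_1,\ldots,V_n$ are independent and uniform on $[0,1]$, then
$L_n=\frac2n\sum_i\gamma_iJ_n(V_i)$ is centred and satisfies
\eqref{eq:Ln-limit}.
\end{lmm}

\begin{proof}
As $h_2\to0$, we have $g_t(v)\to\bone\{t<v\}$ for $v\ne t$. By bounded
convergence, $G(v)\to v$, $J_n(t)\to\frac16-\frac{t^2}2$ and
$\int_0^1J_n^2\to\frac1{45}$. Thus
\[
  \frac{\var(L_n)}{s_n^2}=\frac4{nh}\sum_i\gamma_i^2\int_0^1J_n^2
  \to4\sigma_0^2 .
\]
The summands of $L_n/s_n$ are centred and uniformly $O((nh)^{-1/2})$, so
Lindeberg's theorem applies.
\end{proof}

\begin{lmm}\label{lem:quadratic}
Let $\eta_1,\ldots,\eta_n$ be independent, centred random functions on $[0,1]$
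with $|\eta_i|\le1$, and let $N=\frac1n\sum_ik_i\otimes\eta_i$. Then
\[
  \ee\|N\|^2=\frac1{n^2}\sum_iA_{ii}\,\ee\|\eta_i\|^2\lesssim\frac1{nh},
  \qquad \var\bigl(\|N\|^2\bigr)\lesssim\frac1{n^2h}.
\]
\end{lmm}

\begin{proof}
We have $\|N\|^2=n^{-2}\sum_{i,j}A_{ij}\langle\eta_i,\eta_j\rangle$, and the
terms with $i\ne j$ have mean zero. The variables
$\langle\eta_i,\eta_j\rangle$, $i\le j$, are bounded by $1$ and pairwise
uncorrelated. Indeed, two distinct diagonal terms are independent, and in every
other product of two distinct terms some $\eta_i$ occurs exactly once. By
\eqref{eq:basic}, the variance is at most
$2n^{-4}\sum_{i,j}A_{ij}^2\lesssim n^{-3}h^{-1}\sum_i\ell_i
\lesssim n^{-2}h^{-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:null}}\label{sec:null-proof}

Under independence the $U_i$ are i.i.d.\ uniform, and $(R_1,\ldots,R_n)$ is a
uniform permutation. Taking expectations in
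$\hat\tau_n^2=n^{-2}\sum_{i,j}A_{ij}B_{R_iR_j}$ shows that \eqref{eq:bn} is
$\ee_0[\hat r_n]$.

The differences $\Delta_i=g_{R_i/n}-g_{U_i}$ are exchangeable, and
$\ee\|\Delta_1\|^2\le\ee D\lesssim n^{-1/2}$ by \eqref{eq:lip} and
\eqref{eq:D}. Their sum is
\[
  \sum_i\Delta_i=\Bigl(\sum_{j=1}^ng_{j/n}-nG\Bigr)-\sum_i(g_{U_i}-G).
\]
The first bracket is bounded by $1$, as $g_t(v)$ is monotone in $t$. The last
sum has independent centred terms bounded by $1$. Therefore
\[
  n(n-1)\,\ee\langle\Delta_1,\Delta_2\rangle
  \le\ee\Bigl\|\sum_i\Delta_i\Bigr\|^2\le(1+\sqrt n)^2\le4n .
\]
Since $A_{ij}\ge0$, it follows from \eqref{eq:basic} and $h\ge n^{-1/2}$ that
\begin{equation}\label{eq:replace-null}
  \ee\|\hat Z-Z\|^2=\frac1{n^2}\sum_{i,j}A_{ij}\,
  \ee\langle\Delta_i,\Delta_j\rangle
  \lesssim\frac{n^{-1/2}}{nh}+\frac1n\lesssim\frac1n .
\end{equation}

Let $\nu_n=\ee_0\|Z\|^2$. Lemma~\ref{lem:quadratic} gives
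$\nu_n\lesssim1/(nh)$ and $\ee\bigl|\|Z\|^2-\nu_n\bigr|\lesssim n^{-1}h^{-1/2}$.
Moreover,
\begin{equation}\label{eq:cs}
  \bigl|\|\hat Z\|^2-\|Z\|^2\bigr|
  \le\|\hat Z-Z\|\bigl(\|\hat Z-Z\|+2\|Z\|\bigr),
\end{equation}
and by \eqref{eq:replace-null} and the Cauchy--Schwarz inequality the right-hand
side has mean $O(n^{-1}h^{-1/2})$. Inserting these bounds in \eqref{eq:decomp}
and using \eqref{eq:rates}, we obtain
\[
  \ee\bigl|\hat\tau_n^2-d_n-\nu_n-T_n\bigr|=o(s_n).
\]
Lemma~\ref{lem:linear} applies to $T_n$. In particular $\ee T_n=0$, so that
\begin{equation}\label{eq:null-mean}
  \ee_0[\hat\tau_n^2]=d_n+\nu_n+o(s_n).
\end{equation}
Hence $(\hat r_n-b_n)/s_n-6T_n/s_n\to0$ in $L^1$, and the theorem follows from
Lemma~\ref{lem:linear}. \qed

\section{Proofs of the results in Section~\ref{sec3}}\label{appB}

Only Theorem~\ref{thm:expansion} remains to be proved. We write $\rho=\rho_n$
and assume $|\rho|\le1/8$. The symbols $O_{L^p}(a)$ and $o_{L^p}(a)$ denote
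random variables whose norm $\|\cdot\|_p$ is $O(a)$ and $o(a)$, respectively.

\subsection{Gaussian preliminaries}

As the statistic depends only on ranks, we may assume that
$Y_j=\rho X_j+\sqrt{1-\rho^2}\,\varepsilon_j$, where all $X_j,\varepsilon_j$
are independent and standard normal. Let $\cX=\sigma(X_1,\ldots,X_n)$, let
$\varepsilon_{[i]}$ be the error paired with $X_{i:n}$, and put
$V_i=\Phi(\varepsilon_{[i]})$. The $V_i$ are i.i.d.\ uniform and independent of
$\cX$, and we use them to define $L_n$ as in Lemma~\ref{lem:linear}. Given
$\cX$, the pairs $(U_i,V_i)$ are independent. Set
\[
  \chi_i=1+X_{i:n}^2,\qquad \chi=\Bigl(\frac1n\sum_i\chi_i^2\Bigr)^{1/2}.
\]
Since $\chi^2$ is an average of i.i.d.\ variables with finite moments, $\chi$
is bounded in every $L^p$. From
$|U_i-V_i|\le|\rho|(|X_{i:n}|+|\varepsilon_{[i]}|)$ we get
\begin{equation}\label{eq:coupling}
  \ee\bigl[(U_i-V_i)^2\mid\cX\bigr]\lesssim\rho^2\chi_i .
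\end{equation}

Let $q=\Phi^{-1}$, let $f=\varphi\circ q$ on $(0,1)$ and $f=0$ elsewhere, and
put $f_n(v)=\int K(z)f(v-h_2z)\,dz$. The function $f$ is bounded and uniformly
continuous, so
\begin{equation}\label{eq:f}
  \|f_n\|^2\to\|f\|^2=\int_\rr\varphi^3=\frac1{2\pi\sqrt3}.
\end{equation}

\begin{lmm}\label{lem:mean}
The conditional means $\mu_i=\ee[g_{U_i}\mid\cX]-G$ satisfy
\[
  \sup_{v\in[0,1]}\bigl|\mu_i(v)+\rho X_{i:n}f_n(v)\bigr|\lesssim\rho^2\chi_i .
\]
\end{lmm}

\begin{proof}
As a function of $\rho$, the quantity $z=(y-\rho x)/\sqrt{1-\rho^2}$ has
derivative $z'=-x/\sqrt{1-\rho^2}+\rho z/(1-\rho^2)$. Hence
$|z'|+|z''|\lesssim|x|+|z|$, and
$|\partial_\rho^2\Phi(z)|=\varphi(z)|z''-zz'^2|\lesssim1+x^2$. Taylor's formula
with $y=q(t)$ and $x=X_{i:n}$ gives
\[
  \pp(U_i\le t\mid\cX)-\pp(V_i\le t)=-\rho X_{i:n}f(t)+O(\rho^2\chi_i)
\]
uniformly in $t\in(0,1)$. For other $t$ this is trivial. Now put $t=v-h_2z$ and
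integrate against $K(z)$, using \eqref{eq:g}.
\end{proof}

\subsection{Replacement of the ranks}

The next lemma takes the place of \eqref{eq:replace-null}.

\begin{lmm}\label{lem:replace}
We have $\ee\|\hat Z-Z\|^4\lesssim n^{-2}$.
\end{lmm}

\begin{proof}
Let $\psi(x)=1/(1+nx^2)$. By \eqref{eq:D}, for every $t\in\rr$,
\[
  \bigl|\bone\{R_i/n\le t\}-\bone\{U_i\le t\}\bigr|
  \le\bone\{|U_i-t|\le D\}\le(1+nD^2)\,\psi(U_i-t).
\]
With $W(u,t)=\frac1n\sum_ik_i(u)\psi(U_i-t)$, formula \eqref{eq:g} therefore
yields
\[
  |\hat Z-Z|(u,v)\le(1+nD^2)\int K(z)W(u,v-h_2z)\,dz .
\]
By Jensen's inequality, $\|\hat Z-Z\|^8\le(1+nD^2)^8\int_\Omega W^8$, where
$\Omega=[0,1]\times[-1,2]$. In view of \eqref{eq:D} and the Cauchy--Schwarz
inequality, it suffices to prove that $\ee\int_\Omega W^8\lesssim n^{-4}$.

We use a standard moment bound. If $S=\sum_i\xi_i$ with independent
$\xi_i\in[0,b]$ and $p\ge2$ is an integer, then
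\[
  \ee S^p=\sum_i\ee[\xi_iS^{p-1}]
  \le\sum_i\ee\xi_i\;\ee(S-\xi_i+b)^{p-1}\le\ee S\;\ee(S+b)^{p-1}.
\]
Induction and Minkowski's inequality give $\|S\|_p\le\ee S+(p-1)b$. We apply
this to $W(u,t)$ given $\cX$, with $b\lesssim1/(nh)\le n^{-1/2}$. Writing
$\psi_i(t)=\ee[\psi(U_i-t)\mid\cX]$, and using Jensen's inequality and
$w\lesssim1$ in the second step, we find
\begin{equation}\label{eq:W8}
  \ee\bigl[W(u,t)^8\mid\cX\bigr]
  \lesssim n^{-4}+\Bigl(\frac1n\sum_ik_i(u)\psi_i(t)\Bigr)^8
  \lesssim n^{-4}+\frac1n\sum_ik_i(u)\psi_i(t)^8 .
\end{equation}
Given $\cX$, the density of $U_i$ is $c_\rho(\Phi(X_{i:n}),\cdot)$, where
\[
  c_\rho\bigl(\Phi(x),\Phi(y)\bigr)=\frac1{\sqrt{1-\rho^2}}
  \exp\Bigl\{\frac{\rho(x+y)^2}{4(1+\rho)}-\frac{\rho(x-y)^2}{4(1-\rho)}\Bigr\}
\]
is the Gaussian copula density. The function $\psi_i$ is the convolution of
this density with $\psi$, and $\int_\rr\psi=\pi n^{-1/2}$. By Young's
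inequality, $\int_\rr\psi_i^8\lesssim n^{-4}\int_0^1c_\rho(\Phi(X_{i:n}),s)^8ds$.
We integrate \eqref{eq:W8} over $\Omega$ and use $\int_0^1k_i\le1$. The ordering
of the $X$-sample is then immaterial, and we obtain
\[
  \ee\int_\Omega W^8\lesssim n^{-4}\Bigl(1+\int_{[0,1]^2}c_\rho^8\Bigr).
\]
The last integral is a product of two Gaussian integrals and equals
$(1-\rho^2)^{-7/2}(1-49\rho^2)^{-1/2}$, which is bounded for $|\rho|\le1/8$.
\end{proof}

\subsection{The quadratic component}

\begin{lmm}\label{lem:Z}
With $\nu_n=\ee_0\|Z\|^2$ as before,
\[
  \|Z\|^2=\nu_n+\frac{\rho^2}{2\pi\sqrt3}+o_{L^2}(\rho^2)
  +O_{L^2}\bigl(|\rho|n^{-1/2}+n^{-1}h^{-1/2}\bigr).
\]
\end{lmm}

\begin{proof}
The matrix $(A_{ij}/n)$ is symmetric and non-negative with row sums
$\ell_i\lesssim1$, so its operator norm is bounded. For functions or numbers
$y_1,\ldots,y_n$ this gives
\begin{equation}\label{eq:op}
  \sum_i\Bigl\|\frac1n\sum_jA_{ij}y_j\Bigr\|^2\lesssim\sum_i\|y_i\|^2,
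  \qquad
  \Bigl\|\frac1n\sum_ik_i\otimes y_i\Bigr\|^2\lesssim\frac1n\sum_i\|y_i\|^2 .
\end{equation}
Put $\eta_i=g_{U_i}-\ee[g_{U_i}\mid\cX]$ and split $Z=M+N$, where
\[
  M=\frac1n\sum_ik_i\otimes\mu_i,\qquad N=\frac1n\sum_ik_i\otimes\eta_i .
\]
We treat the three terms of $\|Z\|^2=\|N\|^2+2\langle M,N\rangle+\|M\|^2$ in
turn.

\emph{The term $\|N\|^2$.} For $[0,1]$-valued variables we have
$|\var\,\xi-\var\,\xi'|\le4\ee|\xi-\xi'|$. Apply this, given $\cX$, to
$g_{U_i}(v)$ and $g_{V_i}(v)$, and integrate over $v$. By \eqref{eq:lip} and
\eqref{eq:coupling},
\[
  \ee\bigl[\|\eta_i\|^2\mid\cX\bigr]=\ee\|g_{V_i}-G\|^2+O(|\rho|\chi_i).
\]
Lemma~\ref{lem:quadratic}, applied given $\cX$, shows that $\|N\|^2$ has
conditional mean $\nu_n+O(|\rho|\chi/(nh))$ and conditional variance
$O(n^{-2}h^{-1})$. As $nh\ge n^{1/2}$, we get
$\|N\|^2=\nu_n+O_{L^2}(|\rho|n^{-1/2}+n^{-1}h^{-1/2})$.

\emph{The cross term.} The summands of
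$\langle M,N\rangle=\frac1n\sum_i\langle\frac1n\sum_jA_{ij}\mu_j,\eta_i\rangle$
are independent and centred given $\cX$. By \eqref{eq:op} and
Lemma~\ref{lem:mean},
\[
  \ee\bigl[\langle M,N\rangle^2\mid\cX\bigr]
  \lesssim\frac1{n^2}\sum_i\|\mu_i\|^2\lesssim\frac{\rho^2\chi^2}n .
\]
Thus $\langle M,N\rangle=O_{L^2}(|\rho|n^{-1/2})$.

\emph{The term $\|M\|^2$.} Let $\theta=\frac1n\sum_iX_{i:n}k_i$.
Lemma~\ref{lem:mean} and \eqref{eq:op} give
\begin{equation}\label{eq:M}
  \|M\|=|\rho|\,\|\theta\|\,\|f_n\|+O(\rho^2\chi).
\end{equation}
We claim that $\|\theta\|\to1$ in probability. Take a continuous function
$\tilde q$ on $[0,1]$ and put $\tilde\theta=\frac1n\sum_i\tilde q(i/n)k_i$.
Since $A_{ij}=0$ for $|i-j|>2nh$, uniform continuity and
Lemma~\ref{lem:weights} give
\[
  \|\tilde\theta\|^2=\frac1{n^2}\sum_{i,j}A_{ij}\,\tilde q(i/n)\tilde q(j/n)
  =\frac1n\sum_i\ell_i\,\tilde q(i/n)^2+o(1)\to\|\tilde q\|^2 .
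\]
By \eqref{eq:op}, the Glivenko--Cantelli theorem and the law of large numbers,
\[
  \|\theta-\tilde\theta\|^2\lesssim
  \frac1n\sum_j\bigl\{X_j-\tilde q(\hat F_{n1}(X_j))\bigr\}^2
  \stackrel{\pp}{\longrightarrow}\|q-\tilde q\|^2 .
\]
The claim follows on letting $\tilde q\to q$ in $L^2([0,1])$, because
$\|q\|=1$. As $\|\theta\|\lesssim\chi$, it also holds in $L^4$. Now
\eqref{eq:M} reads $\|M\|=|\rho|\{\|f\|+o_{L^4}(1)\}$, and \eqref{eq:f} yields
$\|M\|^2=\rho^2/(2\pi\sqrt3)+o_{L^2}(\rho^2)$.
\end{proof}

\subsection{The linear component}

\begin{lmm}\label{lem:T}
We have $T_n=L_n+O_{L^2}\bigl(|\rho|n^{-1/2}+\rho^2h^{1/2}\bigr)$.
\end{lmm}

\begin{proof}
The summands of $T_n-L_n=\frac2n\sum_i\gamma_i\{J_n(U_i)-J_n(V_i)\}$ are
independent given $\cX$. Since $J_n$ is $1$-Lipschitz, \eqref{eq:coupling}
shows that the conditional variance is $O(\rho^2\chi/n)$. By
Lemma~\ref{lem:mean} and the bound
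$\frac1n\sum_i|\gamma_i|\chi_i\lesssim h^{1/2}\chi$, the conditional mean is
\[
  \frac2n\sum_i\gamma_i\langle G,\mu_i\rangle
  =-2\rho\langle G,f_n\rangle\Lambda+O(\rho^2h^{1/2}\chi),\qquad
  \Lambda=\frac1n\sum_i\gamma_iX_{i:n}.
\]
It remains to show that $\|\Lambda\|_2\lesssim n^{-1/2}$. From
$\ee X_{n+1-i:n}=-\ee X_{i:n}$ and Lemma~\ref{lem:weights},
\[
  |\ee\Lambda|\le\frac1{2n}\sum_i|\gamma_i-\gamma_{n+1-i}|\;\ee|X_{i:n}|
  \lesssim\frac1{nh}\le n^{-1/2}.
\]
The Gaussian Poincar\'e inequality states that an $a$-Lipschitz function of a
standard normal vector has variance at most $a^2$ \citep[Section~3.7]{BLM}.
Sorting is $1$-Lipschitz for the Euclidean norm, by the rearrangement
inequality. Hence $\var(\Lambda)\le n^{-2}\sum_i\gamma_i^2\lesssim1/n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:expansion}}

Since $\nu_n\lesssim1/(nh)$, Lemma~\ref{lem:Z} implies
$\|Z\|=O_{L^4}((nh)^{-1/2}+|\rho|)$. Together with Lemma~\ref{lem:replace} and
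\eqref{eq:cs}, this gives
\[
  \|\hat Z\|^2=\|Z\|^2+O_{L^2}\bigl(n^{-1}h^{-1/2}+|\rho|n^{-1/2}\bigr).
\]
Substituting this relation and Lemmas~\ref{lem:Z} and~\ref{lem:T} into
\eqref{eq:decomp}, we obtain
\[
  \hat\tau_n^2=d_n+\nu_n+\frac{\rho^2}{2\pi\sqrt3}+L_n+o_{L^2}(\rho^2)
  +O_{L^2}\bigl(hn^{-1/2}+n^{-1}h^{-1/2}+|\rho|n^{-1/2}\bigr).
\]
The first two terms in the last bracket are $o(s_n)$ by \eqref{eq:rates}. The
third satisfies
\[
  |\rho|n^{-1/2}=(nh)^{-1/4}|\rho|s_n^{1/2}\le(nh)^{-1/4}(\rho^2+s_n)
  =o(\rho^2+s_n).
\]
Finally, $d_n+\nu_n=\ee_0[\hat\tau_n^2]+o(s_n)$ by \eqref{eq:null-mean}. This
proves \eqref{eq:expansion}, and the assertions about $L_n$ are
Lemma~\ref{lem:linear}. \qed

\end{document}
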